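\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem*}{Problem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}

\title{Heights at finitely many points and the van der Pauw problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C34, 14G40, 14P15, 30F30, 35R30}

\begin{document}

\begin{abstract}
We prove that a compact Riemann surface of genus at most $g$ is determined by the Archimedean height pairings among any $O(g^4)$ of its points, even when these are known only up to a common factor. On a real curve, any $O(g^2)$ real points suffice. It follows that finitely many four-point measurements determine the sheet resistance and the conformal type of a conductor with a bounded number of holes.
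\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a thin homogeneous conductor of unknown shape and unknown sheet resistance $\varrho$, with point contacts $p_1,\dots,p_N$ on its boundary. The \emph{four-point resistance} $R_{ij,kl}$ is the voltage between $p_i$ and $p_j$ when a unit current enters at $p_k$ and leaves at $p_l$. In 1958, van der Pauw~\cite{vdP} showed that if $S$ is simply connected then four contacts determine $\varrho$, wherever they are placed. His formula fails when $S$ has holes, which raises the following question.

\begin{problem*}
Suppose that $S$ has at most $g$ holes. Is there a number $N(g)$ such that the four-point resistances among any $N(g)$ contacts determine
\begin{enumerate}[(i)]
\item the sheet resistance $\varrho$;
\item the conformal type of $S$, together with the positions of the contacts?
\end{enumerate}
\end{problem*}

\noindent For one hole, Szyma\'nski and his collaborators have proposed methods that use movable contacts~\cite{SLC} or six fixed contacts~\cite{Six}; see also Miyoshi, Crowdy and Nelson~\cite{MCN}. Two holes are studied in~\cite{SWC}, again with movable contacts. We know of no uniqueness theorem for finitely many fixed contacts and more than one hole.

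We answer both parts of the problem affirmatively for every $g$, with \emph{a bound for $N(g)$ that is quadratic in $g$}. The same method gives a Torelli theorem for the Archimedean height pairing on an arbitrary compact Riemann surface.

\subsection{Resistances and heights}

Let $X$ be a compact connected Riemann surface and let $D$ be a divisor of degree zero on $X$ with real coefficients. There is a unique meromorphic differential $\eta_D$ with simple poles, residue divisor $D$, and purely imaginary periods. The \emph{Archimedean height pairing}, or local N\'eron pairing, of four distinct points is
\begin{equation}
\langle p-q,r-s\rangle_X=\Re\int_q^p\eta_{r-s}.
\end{equation}
It is symmetric in its two arguments~\cite{Gross}. On $\PP^1$ it is the logarithm of the absolute value of a cross-ratio. In general it is the height of the mixed Hodge structure $H^1(X\setminus\{r,s\},\{p,q\})$, as shown by Hain~\cite{Hain}. This height sees only the real mixed Hodge structure, whereas the classical Torelli theorem needs the lattice $H^1(X,\mathbb Z)$.

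The double of a conductor $S$ with $g$ holes is a Riemann surface $X$ of genus $g$. It is \emph{real}, meaning that it carries an antiholomorphic involution. The fixed locus $X(\R)$ is the boundary of $S$, and
\begin{equation}\label{eq:resistance}
R_{ij,kl}=-\frac{\varrho}{\pi}\,\langle p_i-p_j,p_k-p_l\rangle_X,
\end{equation}
see Section~\ref{sec:conductors}. So the measurements give the height pairing up to an unknown factor.

\subsection{Statement of the main theorem}

Let $X$ and $X'$ be compact connected Riemann surfaces, each of genus at most $g$. Let $p_1,\dots,p_N\in X$ be distinct points, let $p'_1,\dots,p'_N\in X'$ be distinct points, and let $\lambda>0$. Assume that
\begin{equation}\label{eq:hyp}
\langle p_i-p_j,p_k-p_l\rangle_X=\lambda\,\langle p'_i-p'_j,p'_k-p'_l\rangle_{X'}
\qquad\text{for all distinct } i,j,k,l.
\end{equation}
By a \emph{conformal map} we mean a holomorphic or antiholomorphic bijection.

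\begin{mainthm*}
There is an effectively computable absolute constant $c$ with the following properties.
\begin{enumerate}[(i)]
\item If $N>c(g+1)^4$, then $\lambda=1$ and there is a conformal map $f\colon X\to X'$ with $f(p_i)=p'_i$ for all but at most $c(g+1)^4$ indices $i$.
\item Suppose that $X$ and $X'$ are real, and that all $p_i$ and $p'_i$ are real points. If $N>c(g+1)^2$, then $\lambda=1$ and there is an isomorphism of real curves $f\colon X\to X'$ with $f(p_i)=p'_i$ for every $i$.
\end{enumerate}
\end{mainthm*}

\begin{corollary*}
Consider two homogeneous conductors with at most $g$ holes, each with $N>c(g+1)^2$ point contacts on its boundary. If their four-point resistances agree, then their sheet resistances agree and there is a conformal map between them that matches the contacts.
\end{corollary*}

Neither the surfaces nor the points are assumed to be general. The number $N$ has to grow at least linearly in $g$, and exceptional indices do occur in~(i); see Section~\ref{sec:lower}. We do not determine the optimal order of growth. We also prove uniqueness only, and give no stability estimate.

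A bordered surface is determined by its full Dirichlet-to-Neumann map, by work of Lassas and Uhlmann~\cite{LU} and of Belishev~\cite{Bel}. Henkin and Michel reconstruct it from the Cauchy data of a few harmonic functions~\cite{HM1}. In~\cite{HM2} they recover a closed surface from potentials of point charges observed on a subdomain, answering a question of Wentworth. In these results the data are functions on a curve or on an open set. Uniqueness from finitely many measurements is known for a coefficient in a finite-dimensional space on a \emph{known} domain~\cite{AS,Har}. In our setting the data are finitely many real numbers and the surface itself is unknown.

\subsection{Overview of the paper}

In Section~\ref{sec:level}, we interpret~\eqref{eq:hyp} as saying that the pairs $(p_i,p'_i)$ lie on a common level set of many functions with algebraic differentials.

In Section~\ref{sec:arcs}, we classify the analytic arcs in such a level set (Theorems~\ref{thm:real_arcs} and~\ref{thm:complex_arcs}). Apart from one exceptional type, they lie on graphs of conformal maps.

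In Section~\ref{sec:isolated}, we bound the number of pairs that lie on no arc (Theorem~\ref{thm:isolated}).

In Section~\ref{sec:proof}, we exclude the exceptional type and deduce the main theorem and its corollary. We close with examples of non-uniqueness.

\section{Height pairings and level sets}\label{sec:level}

This section fixes the notation for the proof. We treat the two parts of the main theorem together, and call them the \emph{complex case} and the \emph{real case}. Exchanging the surfaces replaces $\lambda$ by its inverse, so we assume throughout that $\lambda\geq1$.

\subsection{Potentials}

Let $J\subset\{1,\dots,N\}$, and let $V_J$ be the real vector space of divisors $D=\sum_{j\in J}a_jp_j$ with $\sum a_j=0$. For such a divisor put $D'=\sum a_jp'_j$. Since the periods of $\eta_D$ are purely imaginary, $\Re\eta_D$ has a single-valued primitive $G_D$. Up to a constant, $G_D$ is the unique harmonic function with the singularity $a_j\log|x|$ in a local coordinate $x$ at each $p_j$. In particular, the height pairing does not depend on the orientation.

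Put $M=X\times X'$ in the complex case and $M=X(\R)\times X'(\R)$ in the real case. The dimension of $M$ is denoted by $d$, so $d=4$ or $d=2$. Let $M_J\subset M$ consist of the pairs $(x,x')$ with $x\neq p_j$ and $x'\neq p'_j$ for all $j\in J$. On $M_J$ we have the real analytic functions
\begin{equation}
u_D(x,x')=G_D(x)-\lambda\,G_{D'}(x'),\qquad D\in V_J.
\end{equation}
Write $z_i=(p_i,p'_i)\in M$.

\begin{lemma}\label{lem:level}
Each function $u_D$ takes the same value at all points $z_i$ with $i\notin J$.
\end{lemma}

\begin{proof}
By linearity we may take $D=p_k-p_l$ with $k,l\in J$. For distinct $i,j\notin J$, the number $u_D(z_i)-u_D(z_j)$ is the difference of the two sides of~\eqref{eq:hyp}.
\end{proof}

\begin{definition}
A \emph{$J$-arc} is a non-constant real analytic germ $\gamma\colon(\R,0)\to M_J$ along which every $u_D$ with $D\in V_J$ is constant. We say that it passes through $\gamma(0)$.
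\end{definition}

\subsection{Complexification}\label{sec:complexification}

Let $\overline X$ be the surface $X$ with the opposite complex structure. We define a product of curves $Y=C_1\times\dots\times C_d$ and real weights $\epsilon_1,\dots,\epsilon_d$ by
\begin{equation}
\begin{aligned}
Y&=X\times X', & (\epsilon_\alpha)&=(1,-\lambda) &&\text{in the real case,}\\
Y&=X\times\overline X\times X'\times\overline{X'}, & (\epsilon_\alpha)&=\tfrac12(1,1,-\lambda,-\lambda) &&\text{in the complex case.}
\end{aligned}
\end{equation}
Then $M$ is the fixed locus of an antiholomorphic involution $\iota$ of $Y$. In the complex case $\iota(x_1,x_2,x_3,x_4)=(x_2,x_1,x_4,x_3)$. Every non-empty open subset of $M$ is Zariski dense in $Y$.

Let $\pi_\alpha\colon Y\to C_\alpha$ be the projections. Write $p_j^\alpha$ for the $j$-th marked point of $C_\alpha$. For $D=\sum a_jp_j\in V_J$, write $\eta_D^\alpha$ for the differential on $C_\alpha$ attached to $\sum a_jp_j^\alpha$. In the complex case $\eta_D^2$ and $\eta_D^4$ are the complex conjugates of $\eta_D^1$ and $\eta_D^3$. In the real case, uniqueness shows that $\eta_D^\alpha$ restricts to a real form on $C_\alpha(\R)$. So in both cases $\dd u_D$ is the restriction to $M_J$ of the closed rational form
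\begin{equation}
\omega_D=\sum_{\alpha=1}^d\epsilon_\alpha\,\pi_\alpha^*\eta_D^\alpha .
\end{equation}

A $J$-arc $\gamma$ extends to a holomorphic germ $(\C,0)\to Y$ with $\gamma^*\omega_D=0$ for all $D\in V_J$. We call its Zariski closure in $Y$ the \emph{closure} of $\gamma$. It is irreducible and stable under $\iota$.

\section{Arcs in a level set}\label{sec:arcs}

We now show that, if $J$ is large, a single $J$-arc forces an algebraic relation between $X$ and $X'$. Put
\begin{equation}
b=64(g+3),
\end{equation}
and assume in this section that $|J|\geq 3b$.

A \emph{correspondence} between smooth projective curves $C$ and $C'$ is an irreducible curve $\Gamma\subset C\times C'$ that is finite over both factors. Its \emph{bidegree} $(m,m')$ consists of its degrees over $C$ and over $C'$. In the complex case, we regard correspondences in $X\times X'$ and in $X\times\overline{X'}$ as subsets of $M$.

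\begin{theorem}\label{thm:real_arcs}
Let $\gamma$ be a $J$-arc in the real case. Then $\lambda=1$, and the closure of $\gamma$ is the graph of an isomorphism of real curves. This graph contains $z_j$ for all but at most four $j\in J$.
\end{theorem}

\begin{theorem}\label{thm:complex_arcs}
Let $\gamma$ be a $J$-arc in the complex case, with closure $Z$. Then one of the following holds.
\begin{enumerate}[(a)]
\item We have $\lambda=1$, and there are one or two conformal maps $X\to X'$, at most one of each orientation, with the following properties. Each of their graphs contains $\gamma$, and the union of their graphs contains $z_j$ for all but at most $b$ indices $j\in J$.
\item There are correspondences $\Gamma_3\subset X\times X'$ and $\Gamma_4\subset X\times\overline{X'}$, each of bidegree $(2,1)$ or $(2,2)$. Each contains $\gamma$, and each contains $z_j$ for all but at most $b$ indices $j\in J$. Moreover, $Z$ is a curve that dominates $X$, and $z_j\in Z$ for at most $b$ indices $j\in J$.
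\end{enumerate}
\end{theorem}

\subsection{Residues on the closure of an arc}

Let $\gamma$ be a $J$-arc with closure $Z$, and let $\widetilde Z$ be the normalization of $Z$. We keep the name $\pi_\alpha$ for the map $\widetilde Z\to C_\alpha$. Since $\gamma$ lies in $M_J$, the divisors
\begin{equation}
F_j^\alpha=\pi_\alpha^*(p_j^\alpha),\qquad E_j=\sum_\alpha\epsilon_\alpha F_j^\alpha\qquad(j\in J)
\end{equation}
are defined on $\widetilde Z$. Note that $F_j^\alpha=0$ if and only if $\pi_\alpha$ is constant.

The first lemma is a form of an argument of Ax~\cite{Ax}.

\begin{lemma}\label{lem:ax}
The closed rational $1$-forms $\omega$ on $Z$ with $\gamma^*\omega=0$ form a complex vector space of dimension less than $\dim Z$.
\end{lemma}

\begin{proof}
Choose a maximal family $\omega_1,\dots,\omega_r$ of such forms that is linearly independent over $\C(Z)$. We have $r<\dim Z$, since otherwise every rational function would be constant along $\gamma$.

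Any other such form can be written as $\omega=\sum f_a\omega_a$ with $f_a\in\C(Z)$. Differentiating gives $\sum\dd f_a\wedge\omega_a=0$. Wedging with all the $\omega_e$ for $e\neq a$ shows that $\dd f_a$ is a $\C(Z)$-linear combination of $\omega_1,\dots,\omega_r$. Hence $f_a$ is constant along $\gamma$. As $\gamma$ is Zariski dense in $Z$, the function $f_a$ is constant.
\end{proof}

\begin{lemma}\label{lem:residues}
The set $J_0=\{j\in J: E_j=0\}$ omits at most $d^2$ elements of $J$. None of the maps $\pi_\alpha\colon\widetilde Z\to C_\alpha$ is constant.
\end{lemma}

\begin{proof}
The residue divisor of $\omega_{p_j-p_l}$ on $\widetilde Z$ is $E_j-E_l$. By Lemma~\ref{lem:ax}, these differences span a space of dimension at most $d-1$. So the $E_j$ span a space of dimension at most $d$. We can therefore choose at most $d$ prime divisors whose multiplicities determine the elements of this space. For each $\alpha$, a prime divisor occurs in at most one $F_j^\alpha$, so it occurs in at most $d$ of the $E_j$. Every $E_j$ in which none of the chosen prime divisors occurs is zero. This proves the first claim.

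Take $j\in J_0$. The weights $\epsilon_\alpha$ are positive for the factors coming from $X$ and negative for those coming from $X'$. Thus $E_j=0$ shows that $\gamma$ has constant projection to $X$ if and only if it has constant projection to $X'$. Since $\gamma$ is not constant, neither projection is constant. This gives the second claim.
\end{proof}

\subsection{Correspondences with many shared fibers}

Let $\Gamma\subset C\times C'$ be a correspondence of bidegree $(m,m')$ between curves of genus at most $g$. Let $x$ be a local coordinate at $p\in C$. Then $\Gamma$ has $m$ \emph{branches} over $p$, namely its points over the field of Puiseux series in $x$. A branch centered at $(p,p')$ is a series $x'=y(x)$ of positive order, where $x'$ is a local coordinate at $p'$.

\begin{definition}
A branch over $p$ is \emph{close to $p'$} if it is centered at $(p,p')$ and has order at least $m'/(4m)$. The point $(p,p')$ is \emph{crowded} if at least $\max(2,m/2)$ branches over $p$ are close to $p'$.
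\end{definition}

\begin{lemma}\label{lem:corr}
The following statements hold.
\begin{enumerate}[(1)]
\item At most $2m'(m+g)$ points of $\Gamma$ are the center of two or more branches.
\item At most $32(g+2)$ points of $\Gamma$ are crowded.
\item Two distinct correspondences in $C\times C'$, each of degree at most $2$ over both factors, have at most $4g+16$ common points.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating a local equation of $\Gamma$ in the direction of $C'$ defines a non-zero section of $\mathcal O(\Gamma)\otimes\mathrm{pr}_{C'}^*K_{C'}$ on the normalization of $\Gamma$. The Hodge index theorem gives $\Gamma^2\leq 2mm'$. So the number $\nu$ of zeros of this section satisfies
\begin{equation}\label{eq:disc}
0\leq\nu=\Gamma^2+m'\deg K_{C'}\leq 2m'(m+g).
\end{equation}
Let $y_1,\dots,y_r$ be the branches centered at a given point. Near that point, $\Gamma$ has the equation $\prod_s(x'-y_s(x))=0$. The zeros above the point therefore contribute
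\begin{equation}\label{eq:local_disc}
\sum_{s\neq t}\ord_x(y_s-y_t)
\end{equation}
to $\nu$, the sum being over ordered pairs. This is a positive integer if $r\geq2$, which proves~(1).

If a point is crowded, then $m\geq2$ and there are $n\geq\max(2,m/2)$ close branches. Since $n(n-1)\geq n^2/2\geq m^2/8$, the sum~\eqref{eq:local_disc} is at least $mm'/32$. On the other hand, $\nu\leq mm'(g+2)$ by~\eqref{eq:disc}. This proves~(2).

Let $\Gamma$ and $\Gamma^*$ be as in~(3). By~\eqref{eq:disc}, both have self-intersection at least $-4g$. The Hodge index theorem gives $(\Gamma+\Gamma^*)^2\leq32$. Hence $\Gamma\cdot\Gamma^*\leq4g+16$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real_arcs}}

On $X\times X'$ itself the divisors $E_j$ are non-zero. So Lemma~\ref{lem:residues} shows that $Z$ is a correspondence, say of bidegree $(m,m')$, and that
\begin{equation}\label{eq:real_fibers}
F_j^1=\lambda F_j^2\qquad(j\in J_0).
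\end{equation}
Taking degrees gives $m=\lambda m'$. For $j\in J_0$, every branch over $p_j$ is centered at $z_j$ and has order $1/\lambda=m'/m$. If $m\geq2$, all these points are crowded. This contradicts Lemma~\ref{lem:corr}(2), since $|J_0|\geq3b-4$.

Hence $m=1$. As $\lambda\geq1$, we get $m'=1$ and $\lambda=1$. Thus $Z$ is the graph of an isomorphism, which respects the real structures because $Z$ is stable under $\iota$. By~\eqref{eq:real_fibers}, it contains $z_j$ for every $j\in J_0$. \qed

\subsection{Proof of Theorem \ref{thm:complex_arcs}}

We first pass from $\widetilde Z$ to a curve. The involution $\iota$ lifts to $\widetilde Z$. Choose a finite $\iota$-stable subset of $\widetilde Z$ on which no $\pi_\alpha$ is constant. For each $\beta\in\{3,4\}$ such that $(\pi_1,\pi_\beta)\colon\widetilde Z\to C_1\times C_\beta$ is surjective, we require this subset to contain three points with the same image in $C_1$ and distinct images in $C_\beta$.

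A finite subset of an irreducible projective variety of positive dimension lies on an irreducible curve; see~\cite[Corollary~1.9]{CP}. Let $B$ be the normalization of such a curve, and let $n_\alpha>0$ be the degree of $\pi_\alpha$ on $B$. Replacing the curve by its image under $\iota$ if necessary, we may assume that $n_1\geq n_2$.

For $j\in J_0$ we have
\begin{equation}\label{eq:complex_fibers}
F_j^1+F_j^2=\lambda\,(F_j^3+F_j^4).
\end{equation}
In particular $\lambda$ is rational. So a multiple of~\eqref{eq:complex_fibers} is an equality of Cartier divisors on the normal variety $\widetilde Z$, and it pulls back to $B$. Taking degrees, we find
\begin{equation}\label{eq:degrees}
\lambda(n_3+n_4)=n_1+n_2\leq2n_1.
\end{equation}

For $\beta\in\{3,4\}$, let $\Gamma_\beta\subset C_1\times C_\beta$ be the image of $B$, of bidegree $(m_\beta,m'_\beta)$. Then $m'_\beta/m_\beta=n_\beta/n_1\leq2/\lambda$. The choice of the finite subset ensures that
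\begin{equation}\label{eq:contained}
(\pi_1,\pi_\beta)(Z)=\Gamma_\beta\qquad\text{whenever } m_\beta\leq2.
\end{equation}

Let $j\in J_0$. The map $\pi_1\colon B\to X$ has $n_1$ branches over $p_j$, which we call \emph{sheets}. Each branch of $\Gamma_\beta$ over $p_j$ is the image of exactly $n_1/m_\beta$ sheets. Consider a sheet centered at $w\in B$, and let $e_\alpha$ be the multiplicity of $F_j^\alpha$ at $w$. By~\eqref{eq:complex_fibers} we have $e_1\leq\lambda(e_3+e_4)$. So for at least one $\beta$,
\begin{equation}
\frac{e_\beta}{e_1}\geq\frac1{2\lambda}\geq\frac{m'_\beta}{4m_\beta}.
\end{equation}
This says that the image of the sheet in $\Gamma_\beta$ is close to $p'_j$. Let $r_\beta(j)$ be the number of branches of $\Gamma_\beta$ over $p_j$ that are close to $p'_j$. We have shown that
\begin{equation}\label{eq:cover}
\frac{r_3(j)}{m_3}+\frac{r_4(j)}{m_4}\geq1 .
\end{equation}
Call $j\in J_0$ \emph{good} if $z_j$ is crowded for neither $\Gamma_3$ nor $\Gamma_4$. By Lemmas~\ref{lem:residues} and~\ref{lem:corr}(2), all but at most $16+64(g+2)\leq b$ elements of $J$ are good.

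\smallskip
\emph{Case 1: one of $m_3,m_4$ equals $1$.} Whenever $m_\beta=1$, the curve $\Gamma_\beta$ is the graph of a holomorphic map $f_\beta\colon X\to C_\beta$. By~\eqref{eq:contained} we have $\pi_\beta=f_\beta\circ\pi_1$ on $Z$. Applying $\iota$ gives $\pi_{7-\beta}=f_\beta\circ\pi_2$. Now~\eqref{eq:degrees} yields $\lambda\deg f_\beta=1$. So $\lambda=1$ and $f_\beta$ is a conformal map whose graph contains $\gamma$.

Let $j$ be good. If $m_3=m_4=1$, then~\eqref{eq:cover} puts $z_j$ on one of the two graphs. Suppose instead that $m_\beta=1$ and $m_{7-\beta}\geq2$. If $z_j\notin\Gamma_\beta$, then~\eqref{eq:cover} gives $r_{7-\beta}(j)=m_{7-\beta}$, so $z_j$ is crowded for $\Gamma_{7-\beta}$. Hence $z_j\in\Gamma_\beta$. This proves~(a).

\smallskip
\emph{Case 2: both $m_3$ and $m_4$ are at least $2$.} Let $j$ be good. If $r_\beta(j)\geq m_\beta/2$, then $r_\beta(j)=1$ and $m_\beta=2$, because $z_j$ is not crowded. So neither term of~\eqref{eq:cover} exceeds $1/2$, and both must equal $1/2$. It follows that $m_3=m_4=2$, and that $z_j\in\Gamma_3\cap\Gamma_4$ for every good $j$.

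By~\eqref{eq:contained} and stability under $\iota$, the variety $Z$ is contained in
\begin{equation}\label{eq:Xi}
\Xi=\{(x_1,x_2,x_3,x_4)\in Y:\ (x_1,x_3)\in\Gamma_3,\ (x_1,x_4)\in\Gamma_4,\ (x_2,x_4)\in\Gamma_3\}.
\end{equation}
This set is finite over $X$. Thus $Z$ is a curve and $B=\widetilde Z$. The involution gives $n_1=n_2$ and $n_3=n_4$, so $m'_\beta=2/\lambda\leq2$ by~\eqref{eq:degrees}.

Finally, suppose that $j\in J_0$ and $z_j\in Z$. Every sheet over $p_j$ maps to a branch centered at $z_j$ in at least one of $\Gamma_3,\Gamma_4$. A sheet centered at a point of $B$ above $z_j\in Z$ does so in both. So for some $\beta$ this holds for more than half of the sheets, and then both branches of $\Gamma_\beta$ are centered at $z_j$. By Lemma~\ref{lem:corr}(1), there are at most $2(4g+8)$ such $j$. Since $16+2(4g+8)\leq b$, this proves~(b). \qed

\begin{remark}
Alternative~(b) does occur for suitably chosen points $z_j$, $j\in J$. Let $A_1,A_2\subset\C$ be distinct confocal ellipses that are not circles, and let $L\colon A_1\to A_2$ be the map that rescales their principal axes. Ivory's theorem~\cite{IT} says that $|x-Ly|=|Lx-y|$ for $x,y\in A_1$. Take $X=X'=\PP^1$, $\lambda=1$ and $z_j=(Ly_j,y_j)$ with $y_j\in A_1$. Then $x\mapsto(x,Lx)$ is a $J$-arc, however large $J$ is. To exclude such arcs in Section~\ref{sec:proof}, we use that every marked point can serve both as a pole and as a point of evaluation.
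\end{remark}

\section{Isolated points of a level set}\label{sec:isolated}

In this section we show that most of the points $z_i$ lie on $J$-arcs. All implied constants are absolute and effectively computable.

\begin{theorem}\label{thm:isolated}
Suppose that $|J|\geq3b$. Then a $J$-arc passes through $z_i$ for all but $O(|J|^d)$ of the indices $i\notin J$.
\end{theorem}

We follow Khovanskii's method~\cite{Kho}, in which Rolle's theorem replaces transcendental equations by algebraic ones. Working directly on the product of curves $Y$ gives the exponent $d$.

\subsection{Degrees on a product of curves}

For a rational function $f$ on $Y$, let $\deg_\alpha f$ be its degree as a function of the $\alpha$-th variable, the other variables being general. Put $\deg f=\max_\alpha\deg_\alpha f$. The degree of a sum, product or quotient is at most the sum of the degrees. The rational function $\overline{f\circ\iota}$ has the same degree as $f$, and it restricts to $\overline f$ on $M$.

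\begin{lemma}\label{lem:bezout}
Let $f_1,\dots,f_d$ be rational functions on $Y$ of degree at most $e$. Each fiber of $(f_1,\dots,f_d)$ contains at most $(de)^d$ points at which all the $f_a$ are regular and their differentials are independent.
\end{lemma}

\begin{proof}
Resolve the rational map $Y\dashrightarrow(\PP^1)^d$, and let $A_1,\dots,A_d$ be the pullbacks of the point classes of the factors. By the inverse function theorem, the number to be bounded is at most the degree $A_1\cdots A_d$ of this map.

Put $A=\sum A_a$, and let $H$ be the pullback of the sum of the point classes of the curves $C_\alpha$. All these classes are nef. We have $H^d=d!$ and
\begin{equation}
A_a\cdot H^{d-1}=(d-1)!\sum_\alpha\deg_\alpha f_a\leq d!\,e .
\end{equation}
Nef classes on a projective variety of dimension $d$ satisfy $A^d\,(H^d)^{d-1}\leq(A\cdot H^{d-1})^d$, see~\cite[Theorem~1.6.1]{Laz}. Therefore $d!\,A_1\cdots A_d\leq A^d\leq d!\,(de)^d$.
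\end{proof}

Fix $D_0=p_k-p_l$ with distinct $k,l\in J$. Let $\Sigma\subset X$ consist of the points $p_j$ with $j\in J$ and the zeros of $\eta_{D_0}$. There are at most $2g$ such zeros. Define $\Sigma'\subset X'$ in the same way, and put
\begin{equation}
M^\circ=\{(x,x')\in M: x\notin\Sigma,\ x'\notin\Sigma'\}.
\end{equation}
All but at most $4g$ of the points $z_i$ with $i\notin J$ lie in $M^\circ$.

Let $\partial_\alpha$ be the vector field in the direction of $C_\alpha$ that is dual to $\eta^\alpha_{D_0}$. The polar divisor of $\partial_\alpha f$ is at most twice that of $f$, plus the pullback of the zero divisor of $\eta^\alpha_{D_0}$. Hence
\begin{equation}
\deg\partial_\alpha f\leq2\deg f+2g.
\end{equation}
Suitable constant linear combinations $\xi_1,\dots,\xi_d$ of the $\partial_\alpha$ form a frame of the real tangent bundle of $M^\circ$. Derivatives and Jacobian determinants will be taken in this frame.

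We call a real-valued function on an open set $U\subset M^\circ$ \emph{moderate} if it is the restriction of a rational function of degree $O(|J|)$ that is regular at every point of $U$. Sums, products and derivatives of moderate functions are moderate, and so are reciprocals of nowhere vanishing ones. We will apply only an absolutely bounded number of these operations, so the implied constants remain absolute.

The first derivatives of $u_D$ are moderate, being constant linear combinations of the quotients $\eta_D^\alpha/\eta^\alpha_{D_0}$. There is also a moderate \emph{proper} function $P_0\colon M^\circ\to[1,\infty)$. Indeed, $\Sigma$ and $\Sigma'$ have more than $2g$ elements. By Riemann--Roch they are the polar divisors of meromorphic functions $\tau$ and $\tau'$, and we can take $P_0=1+|\tau|^2+|\tau'|^2$.

\subsection{Counting regular solutions}

For a smooth map $v\colon U\to\R^d$, let $n(v)$ be the supremum of the number of regular points of $v$ in a fiber.

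\begin{lemma}\label{lem:rolle}
Let $U\subset M^\circ$ be an open set with a moderate proper function $P\colon U\to[1,\infty)$. Let $v=(v_1,\dots,v_d)\colon U\to\R^d$ be a smooth map whose first derivatives are moderate. Then $n(v)=O(|J|^d)$.
\end{lemma}

\begin{proof}
If all components of $v$ are moderate, we apply Lemma~\ref{lem:bezout}. So it suffices to replace the components by moderate functions, one at a time, without decreasing $n(v)$ or losing the hypotheses. We do this for $v_1$.

The Jacobian determinant $W$ of $v$ is moderate. On $U_1=\{W\neq0\}$, the function $P_1=P+W^{-2}$ is moderate and proper. Take finitely many regular points of $v$ in a fiber $v^{-1}(t)$. They lie on
\begin{equation}
T=\{z\in U_1: v_2(z)=t_2,\dots,v_d(z)=t_d\},
\end{equation}
which is a one-dimensional submanifold of $U_1$ and a closed subset of it. The restriction of $v_1$ to $T$ has no critical points. So the components of $T$ are not compact, and our points lie on distinct components.

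On each of these components the proper function $P_1$ is unbounded, and hence takes every sufficiently large value. By Sard's theorem we can choose a value that is taken on all of them and is regular for $P_1|_T$. This gives, on each component, a regular point of $(P_1,v_2,\dots,v_d)\colon U_1\to\R^d$, and these points lie in one fiber. Thus $n(v)\leq n(P_1,v_2,\dots,v_d)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:isolated}}

We may assume that some index lies outside $J$. By Lemma~\ref{lem:level}, we can normalize the $u_D$ so that they vanish at all $z_i$ with $i\notin J$. They then depend linearly on $D$. Let $L\subset M^\circ$ be their common zero set.

The curve selection lemma~\cite{Loj} says that through a non-isolated point of a real analytic set there passes a non-constant analytic arc contained in that set. So it suffices to show that any isolated points $q_1,\dots,q_n$ of $L$ satisfy $n=O(|J|^d)$.

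\smallskip
\emph{Step 1: the forms $\dd u_D$ span the cotangent space somewhere.} By Theorems~\ref{thm:real_arcs} and~\ref{thm:complex_arcs}, every $J$-arc lies on a correspondence that has degree at most $2$ over both factors and contains at least $b$ of the points $z_j$, $j\in J$. By Lemma~\ref{lem:corr}(3), there are only finitely many such correspondences. Hence the $J$-arcs cover no open subset of $M^\circ$. If the $\dd u_D$ spanned nowhere, the constant rank theorem, applied near a point of maximal rank, would give an open set covered by $J$-arcs.

\smallskip
\emph{Step 2: reduction to $d$ equations.} The map
\begin{equation}
(M^\circ\setminus L)\times V_J^d\to\R^d,\qquad(z,D_1,\dots,D_d)\mapsto(u_{D_1}(z),\dots,u_{D_d}(z))
\end{equation}
is a submersion. By parametric transversality, for almost all $(D_1,\dots,D_d)$ the zeros of $u=(u_{D_1},\dots,u_{D_d})$ outside $L$ are regular, and hence isolated. By Step~1, for almost all choices the Jacobian determinant $W$ of $u$ is a non-zero rational function. Fix a choice with both properties.

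Each $q_s$ is then an isolated zero of $u$. Otherwise, the curve selection lemma would give an arc of zeros through $q_s$, and its points near $q_s$, other than $q_s$ itself, would lie outside $L$.

\smallskip
\emph{Step 3: perturbation to regular solutions.} The open set $U=\{W\neq0\}$ is dense in $M^\circ$ and carries the moderate proper function $P_0+W^{-2}$. By Cramer's rule, there are moderate functions $w_1,\dots,w_d$ on $U$ with
\begin{equation}\label{eq:w}
\frac{\dd W}{W}=\sum_{a=1}^dw_a\,\dd u_{D_a}.
\end{equation}
Choose disjoint closed balls $B_s\subset M^\circ$ around the $q_s$, and $\delta>0$, such that $|u|\geq\delta$ on the boundary of each ball. Choose points $y_s\in B_s\cap U$ with $|u(y_s)|\leq\delta/8$. Then choose $\varepsilon>0$ so small that
\begin{equation}
\varepsilon\Big(\max_{B_s}\log|W|-\log|W(y_s)|\Big)<\frac{\delta^2}4\qquad(s=1,\dots,n).
\end{equation}
By Sard's theorem, the map $v=u-\varepsilon w\colon U\to\R^d$ has a regular value $t$ with $|t|\leq\delta/8$. Consider
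\begin{equation}
\Phi=\tfrac12|u-t|^2-\varepsilon\log|W|.
\end{equation}
This function tends to $+\infty$ along $\{W=0\}$. Its first term is at least $49\delta^2/128$ on the boundary of $B_s$ and at most $\delta^2/32$ at $y_s$. So $\Phi$ is smaller at $y_s$ than anywhere on the boundary, and it attains a minimum in the interior of $B_s\cap U$.

By~\eqref{eq:w}, the equation $\dd\Phi=0$ is equivalent to $v=t$. Thus $v^{-1}(t)$ contains a regular point in each ball. Lemma~\ref{lem:rolle} gives $n\leq n(v)=O(|J|^d)$. \qed

\section{Proof of the main theorem}\label{sec:proof}

We now apply Theorem~\ref{thm:isolated} to produce an arc, and read off the conclusion from Section~\ref{sec:arcs}. All the sets $J$ below satisfy $3b\leq|J|\leq16b$. Let $n_0=O((g+1)^d)$ be a bound for the number of exceptions in Theorem~\ref{thm:isolated} that is valid for all such sets. We choose $c$ so that $c(g+1)^d\geq2n_0+16b$ for both values of $d$.

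\subsection{The real case}

Take any $J$ with $3b$ elements. Since $N>n_0+3b$, there is a $J$-arc. By Theorem~\ref{thm:real_arcs} we have $\lambda=1$, and we may identify the real curves $X$ and $X'$ so that the set $I=\{i:p_i=p'_i\}$ has at least $3b-4$ elements.

Suppose that $p_i\neq p'_i$ for some $i$. For distinct $j,k,l\in I$, equation~\eqref{eq:hyp} gives
\begin{equation}
\langle p_j-p_k,p_i-p_l\rangle_X=\langle p_j-p_k,p'_i-p_l\rangle_X .
\end{equation}
Hence $G_{p_i-p'_i}$ takes the same value at all $p_j$ with $j\in I$. These points cut the circles of $X(\R)$ that contain them into $|I|$ open intervals. By Rolle's theorem, each interval contains a zero or a pole of $\eta_{p_i-p'_i}$. But this differential has at most $2g+2$ zeros and poles in total, and $|I|>2g+2$. This contradiction proves part~(ii).

\subsection{The complex case}

Take any $J$ with $7b$ elements, and consider the $J$-arcs that satisfy alternative~(b) of Theorem~\ref{thm:complex_arcs}. By Lemma~\ref{lem:corr}(3), they all give the same $\Gamma_3$ and the same $\Gamma_4$, because two candidates share at least $5b$ points. So their closures all lie in the same set $\Xi$ of~\eqref{eq:Xi}. This set has at most eight points over each point of $X$, and each closure is a curve dominating $X$. Hence there are at most eight closures.

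For each of these curves $Z$, add to $J$ a set of $b+1$ indices $i$ with $z_i\in Z$, or all such indices if there are fewer. The resulting set $J_1$ has at most $16b$ elements. Since $N>n_0+16b$, there is a $J_1$-arc $\gamma$ through some $z_i$ with $i\notin J_1$.

Suppose that $\gamma$ satisfies~(b) for $J_1$. Then it also satisfies~(b) for $J$, so its closure $Z$ is one of the curves above. As $z_i\in Z$ and $i\notin J_1$, the construction of $J_1$ shows that $z_j\in Z$ for at least $b+1$ indices $j\in J_1$. This contradicts~(b).

So $\gamma$ satisfies~(a). Thus $\lambda=1$, and there is a conformal map $X\to X'$ whose graph contains at least $(|J_1|-b)/2\geq3b$ of the points $z_j$.

\subsection{Locating the points}

The height pairing does not depend on the orientation, so we may use this map to identify $X'$ with $X$. Then $I=\{i:p_i=p'_i\}$ has at least $3b$ elements. If at most $2n_0+b$ indices lie outside $I$, the identity map proves part~(i). Assume that there are more.

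Let $J\subset I$ be any subset with $3b$ elements. The points $z_j$, $j\in J$, lie on the diagonal. For all but at most $n_0$ indices $i\notin I$, there is a $J$-arc through $z_i$. Alternative~(b) is impossible for such an arc, since $\Gamma_3$ would meet the diagonal in at least $2b$ points.

So alternative~(a) holds. A holomorphic map occurring in~(a) is not the identity, because its graph contains $z_i$. By Lemma~\ref{lem:corr}(3), it fixes at most $4g+16$ points. Hence an antiholomorphic map $\sigma$ occurs in~(a). It satisfies $\sigma(p_i)=p'_i$, and it fixes $p_j$ for all but at most $b+4g+16$ indices $j\in J$.

Two maps with the last property agree in at least $b-8g-32>4g+16$ points, so they are equal. Therefore $\sigma$ does not depend on $i$, and $\sigma(p_i)=p'_i$ for all but at most $n_0$ indices $i\notin I$. The maps obtained from two choices of $J$ then agree in more than $b$ points. So $\sigma$ does not depend on $J$ either.

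If $\sigma$ moved $3b$ of the points $p_j$ with $j\in I$, we could take their indices as $J$ and reach a contradiction. It follows that $\sigma(p_i)=p'_i$ for all but at most $n_0+3b$ indices in total. Taking $f=\sigma$ proves part~(i). \qed

\subsection{The case of conductors}\label{sec:conductors}

We model a homogeneous conductor as a compact connected bordered Riemann surface $S$ with non-empty boundary, together with a constant $\varrho>0$. By the number of holes we mean the first Betti number, so $S$ need not be planar. This number is the genus of the double $X$ of $S$.

Let a unit current enter at $p_k$ and leave at $p_l$. The resulting potential is harmonic, and its normal derivative vanishes on the rest of the boundary. Its singularities are $-\frac\varrho\pi\log|x|$ at $p_k$ and $\frac\varrho\pi\log|x|$ at $p_l$. By reflection it extends to $X$, where it equals $-\frac\varrho\pi G_{p_k-p_l}$ up to a constant. This proves~\eqref{eq:resistance}.

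Two conductors with the same four-point resistances therefore satisfy~\eqref{eq:hyp} with $\lambda=\varrho'/\varrho$. Part~(ii) of the main theorem gives $\varrho=\varrho'$, and an isomorphism of the doubles that commutes with the involutions and matches the contacts. It descends to a conformal map between the quotients $S$ and $S'$. This proves the corollary.

\subsection{Lower bounds}\label{sec:lower}

Let $X\to\PP^1$ be a double cover of genus $g\geq1$, ramified at points $p_1,\dots,p_{2g+2}$ above $a_1,\dots,a_{2g+2}$. The pullback of $\eta_{a_k-a_l}$ is $2\eta_{p_k-p_l}$. Hence
\begin{equation}\label{eq:hyperelliptic}
\langle a_i-a_j,a_k-a_l\rangle_{\PP^1}=2\,\langle p_i-p_j,p_k-p_l\rangle_X .
\end{equation}
So $2g+2$ points determine neither the factor $\lambda$ nor the genus.

If the $a_i$ are real, then $X$ is the double of the sphere slit along $g+1$ real intervals. The slit sphere is conformal to a planar conductor with $g$ holes, and the $p_i$ are the tips of the slits. By~\eqref{eq:hyperelliptic}, these contacts cannot distinguish it from a disc with half the sheet resistance. Thus the least number $N(g)$ in the problem of the introduction satisfies
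\begin{equation}
2g+3\leq N(g)\leq c(g+1)^2+1 .
\end{equation}
Linear growth is necessary even when $\lambda=1$ is known in advance. Indeed, moving $a_{2g+2}$ changes $X$ but leaves the pairings among the other $2g+1$ ramification points unchanged.

Finally, one cannot ask for $f(p_i)=p'_i$ for every $i$ in part~(i). Let $X=X'$ have no conformal self-map other than the identity, and take $p_1\neq p'_1$. Place all the remaining points $p_i=p'_i$ on one level curve of $G_{p_1-p'_1}$. Then~\eqref{eq:hyp} holds with $\lambda=1$, for any $N$.

\end{document}
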